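\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand\Dcal{\mathscr{D}}
\newcommand\Ecal{\mathscr{E}}
\newcommand\Fcal{\mathscr{F}}
\newcommand\Ncal{\mathscr{N}}
\newcommand\Pcal{\mathscr{P}}
\newcommand\Pbb{\mathbb{P}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand\SCH{\mathrm{SCH}}
\newcommand\GCH{\mathrm{GCH}}
\newcommand\PFA{\mathrm{PFA}}
\newcommand\MM{\mathrm{MM}}
\newcommand\MRP{\mathrm{MRP}}
\newcommand\ZFC{\mathrm{ZFC}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\keywords{approachability, covering matrix, MRP, PFA, sparse family,
trace reflection}
\subjclass[2020]{03E04, 03E05, 03E57}

\title[PFA, trace reflection, and approachability]
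{The Proper Forcing Axiom, trace reflection, and the approachability ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sharon and Viale proved that under Martin's Maximum almost every ordinal of
cofinality $\omega_2$ below $\aleph_{\omega+1}$ is approachable.
From the Proper Forcing Axiom they obtained the corresponding statement only
for cofinalities above $\omega_2$.
This paper settles the missing case:
$\PFA$ implies that $\{\gamma<\lambda:\cf(\gamma)=\omega_2\}$ is in
$I[\lambda]$ for every regular $\lambda>\omega_2$.
Stationary reflection, which can fail under $\PFA$, is replaced by a variant of
Moore's trace reflection.
The proof also shows that under $\PFA$ the countable subsets of any set have a
cofinal subfamily in which no $\aleph_2$ members have countable union.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda$ be an uncountable regular cardinal and let
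$\vec a=\seq{a_\alpha:\alpha<\lambda}$ be a sequence of bounded subsets of
$\lambda$.
A limit ordinal $\gamma<\lambda$ is \emph{approachable} with respect to
$\vec a$ if it has a cofinal subset of order type $\cf(\gamma)<\gamma$ whose
proper initial segments all occur in $\{a_\alpha:\alpha<\gamma\}$.
Shelah's \emph{approachability ideal} $I[\lambda]$ consists of those
$S\subseteq\lambda$ for which there is an $\vec a$ making all but
non-stationarily many elements of $S$ approachable
(see \cite{Shelah}, \cite{Eisworth}).
Write $S^\lambda_\nu$ for $\{\gamma<\lambda:\cf(\gamma)=\nu\}$.

The extent of this ideal is hardest to determine when $\lambda$ is the
successor of a singular cardinal.
The set $S^\lambda_\omega$ always belongs to it, and Magidor showed that under
Martin's Maximum $S^{\aleph_{\omega+1}}_{\omega_1}$ does not.
For the larger cofinalities, Jakob and Levine \cite{JL} answered an old
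question of Shelah by producing, for each $n\geq 2$, a model of $\GCH$ in which
$S^{\aleph_{\omega+1}}_{\omega_n}\notin I[\aleph_{\omega+1}]$.
Forcing axioms point in the other direction, as the following theorem of Sharon
and Viale shows.

\begin{thm}\cite{SV}\label{SV_thm}
Suppose that $\aleph_\omega$ is a strong limit cardinal.
\begin{enumerate}
\item $\MM$ implies that
$S^{\aleph_{\omega+1}}_{\omega_n}\in I[\aleph_{\omega+1}]$ for all $n\geq 2$.
\item $\PFA$ implies that
$S^{\aleph_{\omega+1}}_{\omega_n}\in I[\aleph_{\omega+1}]$ for all $n\geq 3$.
\end{enumerate}
\end{thm}

This leaves open whether $\PFA$ suffices for $n=2$, and to my knowledge that
case has not been settled since.
Neither half of the proof applies to it.
The first rests on the simultaneous reflection of stationary subsets of
$S^{\omega_n}_\omega$, which follows from $\MM$ \cite{FMS} but not from $\PFA$
\cite{Beaudoin}.
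The second rests on Viale's covering property \cite{Viale_CP} and uses
$\omega_n>2^{\aleph_0}$, whereas $\PFA$ implies that $2^{\aleph_0}=\omega_2$.

We will answer the question positively, at every regular cardinal and with no
strong limit hypothesis.

\begin{thm}\label{main}
($\PFA$) If $\lambda>\omega_2$ is regular, then
$S^\lambda_{\omega_2}\in I[\lambda]$.
\end{thm}

The substantial cases are those in which $\lambda=\kappa^+$ for a singular
$\kappa$ of cofinality $\omega$ or $\omega_1$.
The conclusion for these $\lambda$ was known under $\MM$ by \cite{SV}.

The method comes from Moore's paper \cite{Moore_SCH}.
Faced with a stationary set which does not reflect, Moore used the Set Mapping
Reflection Principle to build a club of order type $\omega_1$ whose elements
lie just below points of that set.
The club may miss the set, but walks between its elements do not.
We will steer a club in the same way and show that a suitably closed set which
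contains the club must also contain the points toward which it was steered.
There is no non-reflecting set here to make the walks arrive exactly at their
targets.
What replaces it is the following statement, which is proved by induction
together with the reflection theorem.

\begin{thm}\label{hull_thm}
($\PFA$) For every set $S$ there is a function
$\Psi:[S]^{\leq\omega}\to[S]^{\leq\omega}$ such that $y\subseteq\Psi(y)$ for
all $y$, and $\{\Psi(y):y\subseteq z\}$ has size at most $\aleph_1$ for every
countable $z\subseteq S$.
\end{thm}

Theorem \ref{hull_thm} has a topological consequence.
The \emph{Noetherian type} of a space is the least infinite cardinal $\mu$ for
which the space has a base with each member contained in fewer than $\mu$
members.

\begin{cor}\label{sparse}
($\PFA$) For every set $S$ there is a cofinal
$\Fcal\subseteq[S]^{\leq\omega}$ such that no countable set contains $\aleph_2$
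members of $\Fcal$.
Consequently the countably supported box topology on $2^S$ has Noetherian type
at most $\aleph_2$.
\end{cor}

For $S=\aleph_\omega$, Kojman, Milovich, and Spadaro \cite{KMS} proved the
bound $\aleph_4$ in $\ZFC$.
The equality $2^{\aleph_0}=\aleph_2$ by itself gives $\aleph_3$.

Section \ref{matrices} introduces the matrices which take the place of a
$C$-sequence.
Section \ref{chains} collects what is needed from $\PFA$, including a
strengthened instance of the Set Mapping Reflection Principle.
The theorems are proved in Section \ref{results}.

Our notation follows \cite{Jech}.
Finite sets count as countable, and $[S]^{\leq\omega}$ is the collection of
countable subsets of $S$.
Sets of ordinals carry the order topology.
If $D$ is a set of ordinals, then $D\setminus\alpha$ consists of the elements
of $D$ which are at least $\alpha$.
We will use clubs, stationary sets, and the notation $S^\gamma_\omega$ for
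ordinals $\gamma$ of uncountable cofinality which need not be cardinals.
The club filter on such a $\gamma$ is $\cf(\gamma)$-complete.

\section{Trace Matrices}
\label{matrices}

Call a function $\Psi$ as in Theorem \ref{hull_thm} a \emph{thin hull} on $S$.
A set $K$ is \emph{$\Psi$-closed} if $\Psi(y)\subseteq K$ for every countable
$y\subseteq K\cap S$.
The first fact shows that only singular cardinals of countable cofinality can
obstruct the existence of thin hulls.

\begin{fact}\label{hull_basic}
\
\begin{enumerate}
\item Every countable set carries a thin hull.
If $S$ carries a thin hull, then so does every set of cardinality at most
$|S|$.
\item If $\lambda$ is an ordinal of uncountable cofinality and every smaller
ordinal carries a thin hull, then so does $\lambda$.
\end{enumerate}
\end{fact}

\begin{proof}
On a countable set $S$, use the constant function with value $S$.
Thin hulls can be transferred along bijections, and if $\Psi$ is a thin hull on
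$S$, then $y\mapsto\Psi(y)\cap S'$ is one on $S'\subseteq S$.

For (2), fix a thin hull $\Psi_\xi$ on each $\xi<\lambda$.
Put $\xi(y)=\sup\{\eta+1:\eta\in y\}$ and $\Psi(y)=\Psi_{\xi(y)}(y)$.
A countable set of ordinals has countable closure, so $\xi(y)$ takes countably
many values as $y$ ranges over the subsets of a countable $z$.
Each value $\xi$ contributes only sets $\Psi_\xi(y)$ with
$y\subseteq z\cap\xi$, and there are at most $\aleph_1$ of these.
\end{proof}

Thin hulls will be used through the next fact.
Notice that $K$ is not assumed to be in $X$.

\begin{fact}\label{hull_trace}
Suppose that $X\prec H(\theta)$, $\omega_1\subseteq X$, and $\Psi\in X$ is a
thin hull on $S$.
If $K$ is $\Psi$-closed and $z\in X$ is a countable subset of $S$, then
$K\cap z$ is in $X$.
\end{fact}

\begin{proof}
Let $y=K\cap z$.
Since $y\subseteq\Psi(y)\subseteq K$, we have $y=\Psi(y)\cap z$.
The set $\{\Psi(y'):y'\subseteq z\}$ is an element of $X$ of size at most
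$\aleph_1$ and hence is a subset of $X$.
Thus $\Psi(y)$ is in $X$, and so is $y$.
\end{proof}

Now let $\kappa$ be a singular cardinal of cofinality $\sigma\leq\omega_1$.
Fix an increasing sequence $\seq{\kappa_i:i<\sigma}$ of regular cardinals which
is cofinal in $\kappa$ and has $\kappa_0\geq\omega_2$.
A \emph{trace matrix} for $\kappa$ is an array
$$\vec D=\seq{D^i_\beta,\Psi^i_\beta: i<\sigma,\ \beta<\kappa^+}$$
with the following properties.
\begin{enumerate}[(D1)]
\item The sequence $\seq{D^i_\beta:i<\sigma}$ is $\subseteq$-increasing with
union $\beta$, and $|D^i_\beta|\leq\kappa_i$.
If $\cf(\beta)=\omega_1$, then $D^0_\beta$ is cofinal in $\beta$.
\item If $\alpha\in D^i_\beta$, then $D^i_\alpha\subseteq D^i_\beta$.
\item If $\alpha<\beta$, $\cf(\alpha)=\omega$, and $D^i_\beta\cap\alpha$ is
cofinal in $\alpha$, then $\alpha\in D^i_\beta$.
\item Every countable subset of $\kappa^+$ is contained in some $D^i_\beta$.
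\item $\Psi^i_\beta$ is a thin hull on $D^i_\beta$.
\item If $\beta\in D^i_\delta$ and $j<\sigma$, then $D^i_\delta$ is
$\Psi^j_\beta$-closed.
Moreover $\min(D^j_\beta\setminus\alpha)\in D^i_\delta$ whenever
$\alpha\in D^i_\delta$ and $D^j_\beta\setminus\alpha\neq\emptyset$.
\end{enumerate}
Conditions (D1)--(D3) are essentially those of the closed, transitive, uniform
covering matrices of \cite{Viale_CP} and \cite{SV}.
The additional ingredient is (D6), in which $j$ may be larger than $i$.
The map $\alpha\mapsto\min(D^j_\beta\setminus\alpha)$ should be thought of as
one step of a walk from $\beta$ toward $\alpha$.

\begin{fact}\label{matrix_exists}
Suppose that $\mu^{\aleph_0}=\mu$ for all regular $\mu$ with
$\omega_2\leq\mu\leq\kappa^+$, and that every cardinal below $\kappa$ carries a
thin hull.
Then there is a trace matrix for $\kappa$.
\end{fact}

\begin{proof}
Let $\seq{x_\delta:\delta<\kappa^+}$ list the countable subsets of $\kappa^+$,
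each one cofinally often.
We define $D^i_\delta$ and $\Psi^i_\delta$ by recursion on $\delta$.
Write $\delta$ as an increasing union of sets $B_i$ $(i<\sigma)$ with
$|B_i|\leq\kappa_i$, in such a way that $x_\delta\cap\delta\subseteq B_0$ and
$B_0$ is cofinal in $\delta$ if $\cf(\delta)=\omega_1$.
Let $D^i_\delta$ be the least subset of $\delta$ which contains $B_i$ and meets
the closure requirements in (D2), (D3), and (D6).

These requirements involve only objects defined before stage $\delta$.
Each says that if a certain countable set is contained in $D^i_\delta$, then so
is a certain subset of $\delta$ of size at most $\kappa_i$.
The closure is therefore reached in $\omega_1$ steps and has size at most
$\kappa_i^{\aleph_0}=\kappa_i$.
If $i<j$, then $D^j_\delta$ contains $B_i$ and meets the requirements placed on
$D^i_\delta$, so $D^i_\delta\subseteq D^j_\delta$.
Finally, choose $\Psi^i_\delta$ using Fact \ref{hull_basic}(1).
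The sets $x_\delta$ take care of (D4).
\end{proof}

Given a trace matrix, say that $x$ is \emph{covered below $\gamma$} if
$x\subseteq D^i_\beta$ for some $i<\sigma$ and $\beta<\gamma$.
By (D1) and (D2),
\begin{equation}\label{monotone}
x\subseteq D^i_\beta \text{ and } \beta\leq\beta'
\text{ imply that } x\subseteq D^j_{\beta'} \text{ for all large } j<\sigma.
\end{equation}
Say that a family of sets \emph{$\vec D$-reflects} at $\delta$ if
$\cf(\delta)=\omega_1$ and $D^0_\delta$ meets every member of the family.
By (D1) and (D3), $D^0_\delta$ contains a club in $\delta$, so this is a
weakening of simultaneous reflection at $\delta$.
It is our analog of the trace reflection of \cite{Moore_SCH}, and it is a form
of the property $S(\Dcal)$ of \cite{SV}.

\section{Guided Chains}
\label{chains}

Two consequences of $\PFA$ will be needed.
The first concerns cardinal arithmetic.
$\PFA$ implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, by work of
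Todor\v{c}evi\'c and Veli\v{c}kovi\'c (see \cite{MRP} for a proof), and it
implies $\SCH$, by a theorem of Viale \cite{Viale_SCH}.
With \cite[Theorem 5.22]{Jech} these give the following.

\begin{fact}\label{arithmetic}
($\PFA$) Let $\sigma$ be $\omega$ or $\omega_1$ and let $\mu\geq\omega_2$ be a
cardinal.
Then $\mu^\sigma=\mu$ if $\cf(\mu)>\sigma$, and $\mu^\sigma=\mu^+$ otherwise.
\end{fact}

The second concerns chains of countable models.
For the rest of this section, fix an ordinal $\gamma$ with
$\cf(\gamma)>\omega_1$ and a regular $\theta>2^{|\gamma|}$.
If $M\prec H(\theta)$ is countable and $\gamma\in M$, put
$\delta_M=\sup(M\cap\gamma)$.
A \emph{guide} for $M$ is an infinite set $a\subseteq M\cap S^\gamma_\omega$
such that $a\setminus C$ is finite for every club $C\subseteq\gamma$ in $M$.
By considering final segments of $\gamma$, one sees that a guide has order type
$\omega$ and supremum $\delta_M$.

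\begin{fact}\label{guides}
If $T\subseteq S^\gamma_\omega$ meets $C\cap M$ for every club
$C\subseteq\gamma$ in $M$, then $T$ contains a guide for $M$.
In particular, every $M$ has a guide.
\end{fact}

\begin{proof}
List the clubs in $M$ as $C_k$ $(k<\omega)$ and choose an increasing sequence
of ordinals $\alpha_k\in T\cap M\cap C_0\cap\dots\cap C_k$.
For the second assertion take $T=S^\gamma_\omega$, which is a stationary set in
$M$.
\end{proof}

\begin{lem}\label{chain_lemma}
($\PFA$) Let $\Ecal$ be a club of countable elementary submodels of $H(\theta)$
which contain $\gamma$, and for each $M\in\Ecal$ let $a_M$ be a guide for $M$.
Then there is a continuous $\in$-chain $\seq{N_\nu:\nu<\omega_1}$ in $\Ecal$,
with union $X$, which has the following property.
If $\nu>0$ is a limit ordinal, $F\in X$ is a closed subset of $\gamma$, and
$\delta_{N_\xi}\in F$ for cofinally many $\xi<\nu$, then $F\cap a_{N_\nu}$ is
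infinite.
\end{lem}

If a single closed set $F$ were assigned in advance to each model, this would
be an instance of Moore's Set Mapping Reflection Principle $\MRP$ \cite{MRP}.
The point of the lemma is that $F$ may enter the chain long after $N_\nu$.
The proof uses Todor\v{c}evi\'c's finite $\in$-chains \cite{Todorcevic}, made
continuous by Neeman's decorations \cite{Neeman}.
Mohammadpour \cite{Mohammadpour} forced instances of $\MRP$ with conditions of
this kind, and Asper\'o and Krueger \cite{AK} studied a related principle which
handles $\aleph_1$ many closed sets at each limit stage.

\begin{proof}
A \emph{promise} at $M\in\Ecal$ is either
\begin{enumerate}[(i)]
\item a pair $(M,b)$ with $b\in H(\theta)$, or
\item a triple $(M,\eta,F)$, where $\eta<\delta_M$, $F\subseteq\gamma$ is
closed, and $F\cap a_M$ is finite.
\end{enumerate}
Let $\Pbb$ consist of the pairs $p=(\Ncal_p,\Pcal_p)$ such that $\Ncal_p$ is a
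finite subset of $\Ecal$ linearly ordered by $\in$, $\Pcal_p$ is a finite set
of promises at elements of $\Ncal_p$, and every promise is \emph{kept}.
This means that for all $N\in\Ncal_p$:
\begin{enumerate}[(i)]
\item if $(M,b)\in\Pcal_p$ and $M\in N$, then $b\in N$;
\item if $(M,\eta,F)\in\Pcal_p$, $N\in M$, and $\delta_N>\eta$, then
$\delta_N\notin F$.
\end{enumerate}
Order $\Pbb$ by reverse inclusion in both coordinates.

\begin{claim}
$\Pbb$ is proper.
\end{claim}

\begin{proof}
Let $\chi$ be large, let $M^*\prec H(\chi)$ be countable and contain $\Pbb$,
$\Ecal$, $\gamma$, and $\theta$, and put $M=M^*\cap H(\theta)$.
Then $M\in\Ecal$, and any $p\in\Pbb\cap M^*$ can be extended by adding $M$ to
$\Ncal_p$.
It therefore suffices to show that if $\Dcal\in M^*$ is dense, $q\in\Dcal$, and
$M\in\Ncal_q$, then $q$ is compatible with an element of $\Dcal\cap M^*$.

Let $\Ncal_0=\Ncal_q\cap M$.
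Let $w$ consist of the elements of $\Ncal_0$ together with all $b$ such that
$(N,b)\in\Pcal_q$ for some $N\in\Ncal_0$.
Since $q$ keeps its promises, $w$ is a finite subset of $M$.
For $\eta<\gamma$, call $r$ an \emph{$\eta$-copy} if $r\in\Dcal$,
$\Ncal_0\subseteq\Ncal_r$, and $w\cup\{\eta\}\subseteq N$ for every
$N\in\Ncal_r\setminus\Ncal_0$.
This notion is defined from parameters in $M^*$, and $q$ is an $\eta$-copy for
every $\eta\in M^*\cap\gamma$.
By elementarity there is a sequence $\seq{r_\eta:\eta<\gamma}$ in $M^*$ such
that each $r_\eta$ is an $\eta$-copy.
Put
$$h(\eta)=\max\big(\{\eta\}\cup\{\delta_N:N\in\Ncal_{r_\eta}\}\big).$$
Let $C$ be the set of limit $\alpha<\gamma$ such that
$\{\eta<\alpha:h(\eta)<\alpha\}$ is cofinal in $\alpha$.
Then $C$ is a club in $\gamma$ and $C\in M$.

Let $F^*$ be the union of all $F$ which occur in a promise
$(M',\eta',F)\in\Pcal_q$ with $M'\notin\Ncal_0$ and $\eta'<\delta_M$.
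Each such $F$ has finite intersection with $a_M$.
If $M'=M$, this is part of the definition of a promise.
If $M\in M'$, then $\delta_M\notin F$, so $F\cap\delta_M$ is bounded in
$\delta_M$.
Hence $F^*$ is a closed set which has finite intersection with $a_M$, and we
can pick $\alpha\in(a_M\cap C)\setminus F^*$.
Since $\alpha$ is in $M$ and has countable cofinality, $M\cap\alpha$ is cofinal
in $\alpha$.
By elementarity there is then an $\eta\in M\cap\alpha$ such that
$h(\eta)<\alpha$ and $F^*\cap[\eta,\alpha]=\emptyset$.
Put $r=r_\eta$, so that $r\in\Dcal\cap M^*$.
Call the elements of $\Ncal_r\setminus\Ncal_0$ \emph{new}.
Every new $N$ satisfies $\eta<\delta_N<\alpha$, and so $\delta_N\notin F^*$.

We check that $(\Ncal_r\cup\Ncal_q,\Pcal_r\cup\Pcal_q)$ is a condition.
Its models form a chain, consisting of $\Ncal_0$, then the new models, then $M$
and the models of $q$ above $M$.
Consider first the promises of $r$.
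One of type (i) is kept because its second coordinate is in $M$.
One of type (ii) is kept because it concerns only models of $r$.
Now consider the promises of $q$, which need to be checked only against new
models.
A promise of type (i) concerns a new model only if it is made at an element of
$\Ncal_0$, and then it is kept because new models contain $w$.
A promise $(M',\eta',F)$ concerns a new model $N$ only if $M'\notin\Ncal_0$ and
$\eta'<\delta_N<\delta_M$.
In that case $F\subseteq F^*$, so $\delta_N\notin F$.
\end{proof}

Next we examine the chain of models which occur in a generic filter.
Every condition can be extended by putting any sufficiently large element of
$\Ecal$ on top.
The generic chain therefore covers $\omega_1$, which is preserved, and each of
its elements has countably many predecessors.
So it has order type $\omega_1$.
Let $\dot N_\nu$ name its $\nu$th element.

The chain is forced to be continuous.
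To see this, suppose that $M\in\Ncal_p$, $b\in M$, and $N$ is the immediate
predecessor of $M$ in $\Ncal_p$.
Then the promise $(N,b)$ can be added to $p$.
So if $M$ occupies a limit position in the generic chain and $b\in M$, then by
genericity some promise $(N,b)$ with $N\in M$ is made.
The successor of $N$ in the generic chain comes before $M$ and contains $b$.

Similarly, if $M\in\Ncal_p$ and $F\subseteq\gamma$ is closed with $F\cap a_M$
finite, then $(M,\eta,F)$ can be added to $p$ for any $\eta<\delta_M$ which is
larger than $\delta_N$ for all $N\in\Ncal_p\cap M$.

Fix an enumeration $\seq{M(k):k<\omega}$ of each $M\in\Ecal$.
By the above, for all $\nu,\nu'<\omega_1$ and $k<\omega$ there is a dense set
of $p$ with the following properties:
\begin{enumerate}[(a)]
\item $p$ forces $\dot N_\nu=M$ and $\dot N_{\nu'}=M'$ for some
$M,M'\in\Ncal_p$;
\item if $\nu>0$ is a limit, then for some $\xi<\nu$, $p$ decides $\dot N_\xi$
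to be a model which contains $M(k)$;
\item if $F=M'(k)$ is a closed subset of $\gamma$ and $F\cap a_M$ is finite,
then $(M,\eta,F)\in\Pcal_p$ for some $\eta$.
\end{enumerate}
By $\PFA$ there is a filter $G$ meeting these $\aleph_1$ dense sets.
Let $N_\nu$ be the value which elements of $G$ give to $\dot N_\nu$.
By (a) and (b), $\seq{N_\nu:\nu<\omega_1}$ is a continuous $\in$-chain in
$\Ecal$.
Suppose that $\nu>0$ is a limit and that $F\in X$ is a closed subset of
$\gamma$ with $F\cap a_{N_\nu}$ finite.
By (c), some element of $G$ contains a promise $(N_\nu,\eta,F)$.
For all large $\xi<\nu$ we have $\delta_{N_\xi}>\eta$ by continuity.
Some element of $G$ contains both $N_\xi$ and the promise, so
$\delta_{N_\xi}\notin F$.
\end{proof}

\section{The main results}
\label{results}

Everything will follow from a reflection theorem for trace matrices.
In it, $\gamma$ is not available as a parameter to the set $D^0_\delta$, since
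the matrix is fixed before $\gamma$ is chosen.

\begin{thm}\label{reflection}
($\PFA$) Let $\kappa$ be singular of cofinality $\sigma\leq\omega_1$, let
$\vec D$ be a trace matrix for $\kappa$, and let $\gamma<\kappa^+$ have
cofinality greater than $\omega_1$.
Then every family $\{T_\xi:\xi<\omega_1\}$ of stationary subsets of
$S^\gamma_\omega$ $\vec D$-reflects at some $\delta<\gamma$.
\end{thm}

\begin{proof}
Let $\theta=(2^{\kappa^+})^+$ and partition $\omega_1$ into stationary sets
$S_\xi$ $(\xi<\omega_1)$.
Suppose that $M\prec H(\theta)$ is countable and contains $\gamma$, $\vec D$,
and $\seq{T_\xi:\xi<\omega_1}$, and let $\xi$ be such that
$M\cap\omega_1\in S_\xi$.
If $M$ has a guide which is contained in $T_\xi$ and is covered below $\gamma$,
let $a_M$ be such a guide.
Otherwise let $a_M$ be any guide for $M$.
Let $\Ecal$ be the club of those models as above which are closed under the
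function $M\mapsto a_M$.

Let $\seq{N_\nu:\nu<\omega_1}$ and $X$ be given by Lemma \ref{chain_lemma}.
Then $X\prec H(\theta)$, $\omega_1\subseteq X$, and $a_{N_\nu}\in X$ for all
$\nu$.
Put
$$\delta_\nu=\delta_{N_\nu},\qquad
\delta=\sup_{\nu<\omega_1}\delta_\nu=\sup(X\cap\gamma),\qquad
K=D^0_\delta.$$
The sequence $\seq{\delta_\nu:\nu<\omega_1}$ is strictly increasing and
continuous, and $\delta_\nu\in N_{\nu+1}$.
Hence $\cf(\delta)=\omega_1$ and $\delta<\gamma$.
By (D1) and (D3) there is a club $B\subseteq\omega_1$ such that
$\delta_\nu\in K$ for all $\nu\in B$.
Fix $\xi<\omega_1$.
We must show that $K$ meets $T_\xi$.

The first step is to see that the models in the chain almost always have guides
of the preferred kind.

\begin{claim}\label{tall}
For club many $\nu<\omega_1$, $N_\nu$ has a guide which is contained in $T_\xi$
and is covered below $\gamma$.
\end{claim}

\begin{proof}
Suppose that $\xi\leq\rho<\omega_1$.
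Then $N_{\rho+1}$ contains $T_\xi$, as well as the intersection of all the
clubs of $\gamma$ which belong to $N_\rho$.
So we can choose $\tau_\rho\in T_\xi\cap N_{\rho+1}$ lying in all of these
clubs.
Notice that $\tau_\rho<\delta$.

There is an uncountable $I\subseteq\omega_1\setminus\xi$ such that
$\{\tau_\rho:\rho\in I\cap\nu\}$ is covered below $\gamma$ for every
$\nu<\omega_1$.
Indeed, if $\sigma=\omega$, then a single $D^i_\delta$ contains $\tau_\rho$ for
uncountably many $\rho$.
If $\sigma=\omega_1$, then every countable subset of $\delta$ is contained in
some $D^i_\delta$.

Let $\nu$ be a limit point of $I$.
Any club of $\gamma$ in $N_\nu$ belongs to $N_\rho$ for some
$\rho\in I\cap\nu$, and so contains the element $\tau_\rho$ of $N_\nu$.
By Fact \ref{guides}, $\{\tau_\rho:\rho\in I\cap\nu\}$ contains a guide for
$N_\nu$.
\end{proof}

Choose $\nu\in S_\xi$ which is a limit point of $B$, belongs to the club of
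Claim \ref{tall}, and satisfies $N_\nu\cap\omega_1=\nu$.
Put $N=N_\nu$ and $a=a_N$.
By the choice of $a_N$, the set $a$ is contained in $T_\xi$ and is covered
below $\gamma$.
Since $a\in X$, elementarity gives $a\subseteq D^i_{\beta_0}$ for some
$i<\sigma$ and $\beta_0\in X\cap\gamma$.
Pick $\nu'\in B$ with $\delta_{\nu'}>\beta_0$ and put $\beta=\delta_{\nu'}$.
Then $\beta\in X\cap K$, and by \eqref{monotone} there is a $j<\sigma$ with
$a\subseteq D^j_\beta$.
Both $D^j_\beta$ and $\Psi^j_\beta$ are in $X$.

For $\alpha<\delta_\nu$ define
$$s(\alpha)=\min(D^j_\beta\setminus\alpha).$$
This makes sense because $a$ is cofinal in $\delta_\nu$.
Let
$$z=\{s(\alpha):\alpha\in N\cap\gamma\},\qquad y=z\cap K.$$
The function $s$ is in $X$, so $z$ is a countable subset of $D^j_\beta$ which
belongs to $X$.
Since $\beta\in K$, (D6) implies that $K$ is $\Psi^j_\beta$-closed.
By Fact \ref{hull_trace}, $y$ is in $X$.
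Therefore $X$ also contains the closure $F$ of
$\{\alpha<\delta_\nu:s(\alpha)\in y\}$.

If $\rho\in B\cap\nu$, then $\delta_\rho\in N\cap K$.
Thus $s(\delta_\rho)$ is in $z$, and by (D6) it is also in $K$.
It follows that $\delta_\rho\in F$ for cofinally many $\rho<\nu$.
By Lemma \ref{chain_lemma} there is an $\alpha\in F\cap a$.
Since $\alpha\in D^j_\beta$, we have
$$\alpha'\leq s(\alpha')\leq\alpha\qquad\text{for all }\alpha'\leq\alpha.$$
Since $\alpha\in F$, every interval $(\alpha_0,\alpha]$ contains an $\alpha'$
with $s(\alpha')\in y$, and hence contains an element of $K$.
Now $\cf(\alpha)=\omega$ and $\alpha<\delta$, so (D3) gives $\alpha\in K$.
As $a\subseteq T_\xi$, this shows that $K$ meets $T_\xi$.
\end{proof}

The passage from reflection to covering is due to Sharon and Viale \cite{SV}.
I include the short argument.

\begin{lem}\label{covering}
($\PFA$) If $\vec D$ and $\gamma$ are as in Theorem \ref{reflection}, then
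there is a cofinal $A\subseteq\gamma$ such that every subset of $A$ of size at
most $\aleph_1$ is covered below $\gamma$.
\end{lem}

\begin{proof}
Let $\eta<\gamma$.
Since $\sigma<\cf(\gamma)$, there is an $i(\eta)<\sigma$ such that
$$T_\eta=\{\alpha\in S^\gamma_\omega:\eta\in D^{i(\eta)}_\alpha\}$$
is stationary in $\gamma$.
For the same reason, there is an $i<\sigma$ such that
$A=\{\eta<\gamma:i(\eta)=i\}$ is cofinal in $\gamma$.
Suppose that $Z\subseteq A$ is nonempty and has size at most $\aleph_1$.
By Theorem \ref{reflection}, $\{T_\eta:\eta\in Z\}$ $\vec D$-reflects at some
$\delta<\gamma$.
Given $\eta\in Z$, pick $\alpha\in T_\eta\cap D^0_\delta$.
Then $\alpha\in D^i_\delta$, so $\eta\in D^i_\alpha\subseteq D^i_\delta$ by
(D2).
Thus $Z\subseteq D^i_\delta$.
\end{proof}

We do not yet know that trace matrices exist for all $\kappa$.
This is where the induction comes in: thin hulls below $\kappa$ give a trace
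matrix for $\kappa$, and the trace matrix gives a thin hull on $\kappa^+$.
The following is Theorem \ref{hull_thm}.

\begin{thm*}
($\PFA$) Every set carries a thin hull.
\end{thm*}

\begin{proof}
Suppose not, and let $\kappa$ be the least ordinal which carries no thin hull.
By Fact \ref{hull_basic}, $\kappa$ is an uncountable cardinal of countable
cofinality.
By Facts \ref{arithmetic} and \ref{matrix_exists} there is a trace matrix
$\vec D$ for $\kappa$.
For a countable $y\subseteq\kappa^+$, use (D4) to let $\beta(y)$ be the least
$\beta$ such that $y\subseteq D^i_\beta$ for some $i<\omega$.
Let $i(y)$ be the least such $i$, and define
$$\Psi(y)=\Psi^{i(y)}_{\beta(y)}(y).$$

\begin{claim}\label{jumps}
If $z\subseteq\kappa^+$ is countable, then $\{\beta(y):y\subseteq z\}$ has size
at most $\aleph_1$.
\end{claim}

\begin{proof}
Otherwise there are $y_\xi\subseteq z$ $(\xi<\omega_2)$ such that the ordinals
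$\beta(y_\xi)$ are strictly increasing.
Their supremum $\gamma$ has cofinality $\omega_2$ and is less than $\kappa^+$.
Let $A\subseteq\gamma$ be given by Lemma \ref{covering}, and for each $\xi$
pick $\alpha_\xi\in A$ above $\beta(y_\xi)$.
By \eqref{monotone} there are an $i<\omega$ and an unbounded
$I\subseteq\omega_2$ such that $y_\xi\subseteq D^i_{\alpha_\xi}$ for all
$\xi\in I$.

Since $z$ is countable, there is a countable $I_0\subseteq I$ with
$\bigcup_{\xi\in I}y_\xi=\bigcup_{\xi\in I_0}y_\xi$.
By the choice of $A$, there are $\beta<\gamma$ and $j\geq i$ such that
$\{\alpha_\xi:\xi\in I_0\}\subseteq D^j_\beta$.
By (D2), $y_\xi\subseteq D^j_\beta$ for all $\xi\in I_0$, and hence for all
$\xi\in I$.
But then $\beta(y_\xi)\leq\beta$ for all $\xi\in I$, although these ordinals
are cofinal in $\gamma$.
\end{proof}

Let $z\subseteq\kappa^+$ be countable.
By Claim \ref{jumps}, the pair $(\beta(y),i(y))$ takes at most $\aleph_1$
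values as $y$ ranges over the subsets of $z$.
Each value $(\beta,i)$ contributes only sets $\Psi^i_\beta(y)$ with
$y\subseteq z\cap D^i_\beta$, and by (D5) there are at most $\aleph_1$ of
these.
So $\Psi$ is a thin hull on $\kappa^+$.
By Fact \ref{hull_basic}(1) there is one on $\kappa$, a contradiction.
\end{proof}

It follows from Facts \ref{arithmetic} and \ref{matrix_exists} that, under
$\PFA$, every singular cardinal of cofinality at most $\omega_1$ has a trace
matrix.
We can now prove Theorem \ref{main}.

\begin{thm*}
($\PFA$) If $\lambda>\omega_2$ is regular, then
$S^\lambda_{\omega_2}\in I[\lambda]$.
\end{thm*}

\begin{proof}
By Fact \ref{arithmetic} we can list the subsets of $\lambda$ of size at most
$\aleph_1$ as $\vec a=\seq{a_\alpha:\alpha<\lambda}$.
Suppose first that $\mu^{\aleph_1}<\lambda$ for all $\mu<\lambda$.
Then for club many $\gamma<\lambda$, every bounded subset of $\gamma$ of size
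at most $\aleph_1$ is listed before stage $\gamma$.
Any such $\gamma>\omega_2$ of cofinality $\omega_2$ is approachable.

Otherwise, by Fact \ref{arithmetic}, $\lambda=\kappa^+$ for a singular $\kappa$
of cofinality at most $\omega_1$.
Let $\vec D$ be a trace matrix for $\kappa$.
Each $D^i_\beta$ has at most $\kappa_i^{\aleph_1}=\kappa_i$ subsets of size at
most $\aleph_1$.
Hence for club many $\gamma<\lambda$, every set of size at most $\aleph_1$
which is covered below $\gamma$ is listed before stage $\gamma$.
Suppose that $\gamma>\omega_2$ is in this club and has cofinality $\omega_2$.
Take $A$ as in Lemma \ref{covering} and shrink it to a cofinal set of order
type $\omega_2$.
Every proper initial segment of this set is covered below $\gamma$, so $\gamma$
is approachable with respect to $\vec a$.
\end{proof}

A counting argument from \cite{SV} extends the theorem to larger cofinalities.
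For $\sigma=\omega$ and $\nu>\omega_2$, the next corollary follows from the
results of that paper.
In the remaining cases their argument used simultaneous reflection.

\begin{cor}
($\PFA$) Let $\kappa$ be a singular strong limit cardinal of cofinality
$\sigma\leq\omega_1$.
Suppose that $\nu$ is regular, $\omega_2\leq\nu<\kappa$, and $\nu$ is not the
successor of a singular cardinal of cofinality at most $\sigma$.
Then $S^{\kappa^+}_\nu\in I[\kappa^+]$.
\end{cor}

\begin{proof}
Fix a trace matrix for $\kappa$ and list all subsets of its entries
$D^i_\beta$ in order type $\kappa^+$.
For club many $\gamma$, every set covered below $\gamma$ is listed before stage
$\gamma$.
So it suffices to show that if $\cf(\gamma)=\nu$ and $A$ is as in Lemma
\ref{covering}, then every $Z\subseteq A$ of size less than $\nu$ is covered
below $\gamma$.
We may assume that $|Z|\geq\omega_2$, in which case $|Z|^\sigma<\nu$ by Fact
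\ref{arithmetic}.
By \eqref{monotone} there is a single $\beta<\gamma$ such that each subset of
$Z$ of size at most $\sigma$ is contained in some $D^i_\beta$.
Then $Z$ itself is contained in some $D^i_\beta$, since otherwise we could
choose one point from each $Z\setminus D^i_\beta$ and obtain a subset which is
not.
\end{proof}

It remains to derive Corollary \ref{sparse}.

\begin{cor*}
($\PFA$) For every set $S$ there is a cofinal
$\Fcal\subseteq[S]^{\leq\omega}$ such that no countable set contains $\aleph_2$
members of $\Fcal$.
Consequently the countably supported box topology on $2^S$ has Noetherian type
at most $\aleph_2$.
\end{cor*}

\begin{proof}
Let $\Fcal$ be the range of a thin hull $\Psi$ on $S$.
It is cofinal, and $\Psi(y)\subseteq z$ implies $y\subseteq z$.
So a countable $z$ contains at most $\aleph_1$ members of $\Fcal$.

The second assertion follows as in \cite{KMS}.
The sets $[f]=\{x\in 2^S:f\subseteq x\}$, where $f$ is a function from a member
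of $\Fcal$ into $2$, form a base.
If $[f]\subseteq[g]$, then $g$ is the restriction of $f$ to a member of
$\Fcal$, and there are at most $\aleph_1$ such restrictions.
\end{proof}

\section{Concluding remarks}

Suppose that $\PFA$ holds and $\aleph_\omega$ is a strong limit.
By Theorems \ref{SV_thm} and \ref{main}, the ordinals below
$\aleph_{\omega+1}$ of cofinality greater than $\omega_1$ form a set in
$I[\aleph_{\omega+1}]$.
Cofinality $\omega_1$ is not decided by $\PFA$.
Approachability fails there under $\MM$, while Magidor has shown that $\PFA$ is
consistent with $\square_{\kappa,\omega_2}$ for all $\kappa\geq\omega_2$ (see
\cite{CM}), which gives $\kappa^+\in I[\kappa^+]$.
Thus Theorem \ref{main} supplies the last cofinality below $\aleph_\omega$ at
which $\PFA$ can decide approachability in $\aleph_{\omega+1}$.

The trace reflection theorem of \cite{Moore_SCH} needs only $\MRP$, and Fact
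\ref{arithmetic} also follows from $\MRP$.
I have not been able to reduce the hypothesis of the present paper to this.
The difficulty is that the closed set $F$ in the proof of Theorem
\ref{reflection} depends on an ordinal $\beta$ which is known only after the
whole chain has been built.

\begin{question}
Does $\MRP$ imply that
$S^{\aleph_{\omega+1}}_{\omega_2}\in I[\aleph_{\omega+1}]$?
\end{question}

Finally, almost every approachable point is good for any given scale (see
\cite{Eisworth}).
So under $\PFA$ a scale of length $\aleph_{\omega+1}$ is good at almost every
point of cofinality $\omega_2$.
The points which are not approachable in the models of \cite{JL} are still
good, and as far as I know it remains open whether $\ZFC$ alone proves that
almost every point of cofinality $\omega_2$ is good.
The results above show that a counterexample would have to violate $\PFA$.

\end{document}
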